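\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsthm}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\absdot}{\left|\,\cdot\,\right|}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{theoremd}{Theorem D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Homogeneous Schr\"odinger operators]
{Hardy and Lieb--Thirring inequalities for homogeneous Schr\"odinger operators on graded Lie groups}
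\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Graded group, Rockland operator, Hardy's inequality, Lieb--Thirring inequality, Sobolev norm}
\subjclass{primary 43A80; secondary 35P15, 42B37}

\begin{abstract}
We study the operator $H=R^{\alpha/\nu}+W$ on a graded Lie group of homogeneous dimension $Q$. Here $R$ is a positive Rockland operator of degree $\nu$, such as a sub-Laplacian, $0<\alpha<Q$, and $W$ is any real potential that is homogeneous of degree $-\alpha$ and bounded on the unit sphere. We assume only that $H\ge0$, so critical couplings are allowed. When $0<\beta<\min\{\alpha,Q/p\}$, we determine exactly when $\absdot^{-\beta}H^{-\beta/\alpha}$ is bounded on $L^p$, and show that the Sobolev norms defined by $H$ and $R$ are then equivalent. We also prove Hardy--Lieb--Thirring inequalities for all positive moments. The proofs require no knowledge of the best Hardy constant, of a ground state, or of the heat kernel of $H$.
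\end{abstract}

\maketitle

\section{Introduction}

In 1977, Herbst \cite{Herbst} found the best constant $c_*$ in the fractional Hardy inequality
\[
c_*\int_{\RR^n}\frac{|f(x)|^2}{|x|^{\alpha}}\,dx\le\int_{\RR^n}\bigl|(-\Delta)^{\alpha/4}f(x)\bigr|^2\,dx ,
\]
where $0<\alpha<n$. Thus the operator
\[
H=(-\Delta)^{\alpha/2}+c\,|x|^{-\alpha}
\]
is nonnegative precisely when $c\ge-c_*$. Its two terms scale in the same way, so the potential is not a perturbation of lower order. One would like to know which inequalities $H$ inherits from $(-\Delta)^{\alpha/2}$, and there are two main results of this kind.

The first is the Hardy--Lieb--Thirring inequality: if $\gamma>0$ and $V\ge0$, then, even when $c=-c_*$,
\begin{equation}\label{eq:HLT-Rn}
\tr\,(H-V)_-^\gamma\le C\int_{\RR^n}V(x)^{\gamma+n/\alpha}\,dx .
\end{equation}
The left side is the sum of the $\gamma$th powers of the moduli of the negative eigenvalues. This was proved by Ekholm and Frank \cite{EF} for $\alpha=2$, and by Frank, Lieb and Seiringer \cite{FLS} for $\alpha\le2$, in connection with the stability of relativistic matter. Frank \cite{Fr1} treated all $\alpha<n$ by extending an inequality of Solovej, S{\o}rensen and Spitzer \cite{SSS}. See \cite{DFLNN} for a substitute when $\gamma=0$.

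The second result compares Sobolev norms. When $\alpha=2$, Killip, Miao, Visan, Zhang and Zheng \cite{KMVZZ} showed that
\begin{equation}\label{eq:equiv-Rn}
\|H^{\beta/\alpha}f\|_p\simeq\|(-\Delta)^{\beta/2}f\|_p
\quad\text{if}\quad 0<\beta<\alpha\quad\text{and}\quad \sigma+\beta<\frac np<n-\sigma .
\end{equation}
Here $\sigma=0$ if $c\ge0$, while otherwise $|x|^{-\sigma}$ is the least singular negative power annihilated by $H$. The case $\alpha<2$ is due to Frank, Merz and Siedentop \cite{FMS}, Merz \cite{Merz1}, and Bui and D'Ancona \cite{BD}. More recent work deals with half-spaces \cite{FM,BM}, drifts \cite{BDM}, spectral multipliers \cite{Merz2} and wave operators \cite{IM}.

The proofs of \eqref{eq:HLT-Rn} and \eqref{eq:equiv-Rn} rest on explicit information: the value of $c_*$, positive solutions given by powers of $|x|$, and, for \eqref{eq:equiv-Rn}, pointwise bounds for the heat kernel. This information is lost when the potential depends on the direction of $x$. Potentials lying between two admissible multiples of $|x|^{-\alpha}$ are treated by comparison in \cite{FMS,Merz1}. When $\alpha=2$, Hassell and Lin \cite{HL} treat first order Riesz transforms for smooth angular potentials by separating variables. On a noncommutative nilpotent group, still less is available. Ciatti, Cowling and Ricci \cite{CCR} proved the fractional Hardy inequality on all stratified groups, but no formula is known for the best constant, even for the Kor\'anyi norm on the Heisenberg group with $\alpha=2$; see \cite{AFFP}.

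As far as we know, it has remained open whether \eqref{eq:HLT-Rn} and \eqref{eq:equiv-Rn} hold for general homogeneous potentials, or on such groups. We show that they do.

We take a graded Lie group $G$ of homogeneous dimension $Q$, a homogeneous norm $\absdot$, and a positive Rockland operator $R$ of degree $\nu$; these terms are explained in Section~\ref{sec:riesz}. Write $D=R^{1/\nu}$. Fix $\alpha\in(0,Q)$ and a real Borel function $W$ that is homogeneous of degree $-\alpha$ and bounded on the unit sphere. Our only hypothesis, in force throughout, is that
\begin{equation}\label{eq:hyp}
h[f]:=\|D^{\alpha/2}f\|_2^2+\int_GW(x)\,|f(x)|^2\,dx\ge0
\end{equation}
for all $f\in\dom D^{\alpha/2}$. We shall see that the form $h$ is closable, and we denote the associated self-adjoint operator $D^\alpha+W$ by $H$. We call $H$ \emph{subcritical} if $h[f]\ge c\,\|D^{\alpha/2}f\|_2^2$ for some positive $c$, and \emph{critical} otherwise.

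Let $I_\alpha$ be the convolution kernel of $D^{-\alpha}$. A complex number $z$ with $0<\Re z<Q-\alpha$ is an \emph{indicial root} if there is a nonzero function $u$, homogeneous of degree $-z$ and bounded on the unit sphere, such that
\[
u+(Wu)*I_\alpha=0 .
\]
This is the integral form of the equation $Hu=0$. We define
\[
\sigma=\sup\bigl\{\Re z: z\text{ is an indicial root and }\Re z\le(Q-\alpha)/2\bigr\},
\]
with $\sigma=0$ if there are no such roots. It turns out that $H$ is critical if and only if $\sigma=(Q-\alpha)/2$.

Theorems \ref{thm:hardy} and \ref{thm:necessary} together give our first result.

\begin{theorema}
Suppose that $1<p<\infty$ and $0<\beta<\min\{\alpha,Q/p\}$. Then $\absdot^{-\beta}H^{-\beta/\alpha}$ extends to a bounded operator on $L^p(G)$ if and only if
\begin{equation}\label{eq:range}
\sigma+\beta<\frac Qp<Q-\sigma .
\end{equation}
\end{theorema}

We combine this with an estimate for $H^{\beta/\alpha}-D^\beta$ to compare the two Sobolev norms.

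\begin{theoremb}
Suppose that $0<\beta<\alpha$ and that \eqref{eq:range} holds. Then
\[
C^{-1}\|D^\beta f\|_p\le\|H^{\beta/\alpha}f\|_p\le C\,\|D^\beta f\|_p
\]
for all $f\in C_c^\infty(G\setminus\{0\})$. The second inequality holds more generally when $\max\{\beta,\sigma\}<Q/p<Q-\sigma$.
\end{theoremb}

In Section~\ref{sec:LT}, we turn to eigenvalues.

\begin{theoremc}
Suppose that $\gamma>0$. Then
\begin{equation}\label{eq:HLT}
\tr\,(H-V)_-^\gamma\le C\int_GV(x)^{\gamma+Q/\alpha}\,dx
\end{equation}
for all nonnegative $V\in L^{\gamma+Q/\alpha}(G)$. When $\gamma=0$, so that the left side counts the negative eigenvalues, \eqref{eq:HLT} holds if and only if $H$ is subcritical.
\end{theoremc}

For example, let $L$ be a sub-Laplacian on a stratified group, and let $c_*$ be the best constant in the inequality $L^{\alpha/2}\ge c_*\absdot^{-\alpha}$. Although $c_*$ is unknown, $L^{\alpha/2}-c_*\absdot^{-\alpha}$ satisfies \eqref{eq:HLT} for all positive $\gamma$, and its range \eqref{eq:range} is exactly $(Q-\alpha)/2+\beta<Q/p<(Q+\alpha)/2$. Further examples appear in Section~\ref{sec:examples}.

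All three theorems depend on an inequality of Landau--Kolmogorov type, proved in Section~\ref{sec:LK}. It says that a critical operator loses an arbitrarily small amount of smoothness. For the euclidean operator with $W=-c_*|x|^{-\alpha}$, it is the inequality of \cite{SSS,Fr1} mentioned above.

\begin{theoremd}
Suppose that $0<t<\alpha/2$. Then
\[
\|D^tf\|_2\le C\,h[f]^{t/\alpha}\,\|f\|_2^{1-2t/\alpha}
\]
for all $f\in\dom D^{\alpha/2}$.
\end{theoremd}

In place of explicit solutions, we use the fact that the indicial roots are isolated. Hence $H$ becomes invertible when the Sobolev index is moved slightly away from the energy space. The use of the Mellin transform and indicial roots goes back to Kondrat'ev \cite{Kon}, and Herbst \cite{Herbst} also used this transform. We deduce Theorem~C from Theorem~D as in \cite{Fr1}, and Theorem~B from a Hardy inequality and a reversed Hardy inequality as in \cite{FMS}.

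We write $C$ and $c$ for positive constants that may change from one occurrence to the next. They may depend on $G$, $R$, $W$, the norm and the indices, but not on the functions being estimated.

\section{Riesz potentials}\label{sec:riesz}

Let $G$ be a connected, simply connected Lie group whose Lie algebra is a finite direct sum $\bigoplus_{j\ge1}\mathfrak g_j$, where $[\mathfrak g_i,\mathfrak g_j]\subseteq\mathfrak g_{i+j}$. We denote its identity by $0$. The dilation $\delta_r$ is the automorphism that acts by $r^j$ on $\mathfrak g_j$, and $Q=\sum_j j\dim\mathfrak g_j$. A homogeneous norm is a continuous function, positive except at $0$, such that $|x^{-1}|=|x|$ and $|\delta_rx|=r|x|$. It satisfies $|xy|\le C(|x|+|y|)$. We write $S$ for the unit sphere. There is a finite measure $\varsigma$ on $S$ such that, in the coordinates $x=\delta_rx'$,
\[
d^*x:=|x|^{-Q}\,dx=\frac{dr}r\,d\varsigma(x') .
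\]

A positive Rockland operator $R$ is a left-invariant, homogeneous, hypoelliptic differential operator that is nonnegative on $C_c^\infty(G)$. It is essentially self-adjoint, and its closure is injective. By a theorem of Hulanicki \cite{Hul}, if $m$ is a Schwartz function, then $m(R)$ is right convolution with a Schwartz function on $G$, which depends continuously on $m$. For all of this, see \cite{FS} and \cite[Chapters 3 and 4]{FR}. Our convention is that $f*k(x)=\int_Gf(y)\,k(y^{-1}x)\,dy$.

\begin{lemma}\label{lem:kernel}
Suppose that $0<\eta<Q$, and that $m\in C^\infty(\RR^+)$ satisfies $|\xi^km^{(k)}(\xi)|\le C_k\,\xi^{-\eta}$ for all $k\ge0$. Then there is a function $k_m$, independent of $\eta$, such that $|k_m(x)|\le C|x|^{\eta-Q}$ and $m(D)f=f*k_m$ whenever $f\in\dom m(D)$ and $|f|*\absdot^{\eta-Q}$ is finite almost everywhere.
\end{lemma}

\begin{proof}
Write $m=\sum_jm_j$, using a smooth dyadic partition of unity. By Hulanicki's theorem and homogeneity, the kernel $k_j$ of $m_j(D)$ satisfies
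\[
|k_j(x)|\le C\,2^{j(Q-\eta)}(1+2^j|x|)^{-Q},
\]
so $\sum_j|k_j(x)|\le C|x|^{\eta-Q}$. Put $k_m=\sum_jk_j$. The partial sums of $\sum_jf*k_j$ tend to $m(D)f$ in $L^2(G)$, and to $f*k_m$ almost everywhere.
\end{proof}

Taking $m(\xi)=\xi^{-\eta}$ gives the Riesz potential $I_\eta$. It is homogeneous of degree $\eta-Q$, and $I_\eta*I_{\eta'}=I_{\eta+\eta'}$ when $\eta+\eta'<Q$; see \cite[Section 4.3]{FR}. Put $A=D^\alpha$, and let $J$ be the kernel of $(A+1)^{-1}$. The lemma shows that
\begin{equation}\label{eq:J}
\begin{aligned}
|J(x)|&\le C|x|^{\eta-Q}&&\text{if } 0<\eta\le\alpha,\\
|I_\alpha(x)-J(x)|&\le C|x|^{\eta-Q}&&\text{if }\alpha\le\eta\le2\alpha\text{ and }\eta<Q .
\end{aligned}
\end{equation}

For $1\le q\le\infty$ and $\mu\in\RR$, let $L^q_\mu$ be the space with norm
\[
\|f\|_{q,\mu}=\bigl\|\absdot^\mu f\bigr\|_{L^q(d^*x)} .
\]
Thus $L^p(G)=L^p_{Q/p}$. The spaces $L^q_\mu$ and $L^{q'}_{Q-\mu}$ are in duality under the Haar pairing $\langle\cdot,\cdot\rangle$, and multiplication by $W$ maps $L^q_\mu$ to $L^q_{\mu+\alpha}$. Let $\cB$ be the space of bounded measurable functions with compact support in $G\setminus\{0\}$. It is dense in every finite intersection of spaces $L^q_\mu$ with finite exponents $q$. Hence the extensions by continuity of an operator defined on $\cB$ agree with one another, and we use one symbol for all of them.

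The next lemma is an inequality of Stein--Weiss type \cite{SW}. When $G$ is stratified, $q=r$ and $\mu=Q/q$, it is the Hardy inequality of \cite{CCR}, which is proved there, as here, by Schur's test.

\begin{lemma}\label{lem:schur}
Suppose that $0<\eta<\mu<Q$ and $0\le1/q-1/r<\eta/Q$. Then the operator $f\mapsto f*\absdot^{\eta-Q}$ is bounded from $L^q_\mu$ to $L^r_{\mu-\eta}$.
\end{lemma}

\begin{proof}
We must bound, from $L^q(d^*x)$ to $L^r(d^*x)$, the operator with kernel
\[
k(x,y)=|x|^{\mu-\eta}\,|y^{-1}x|^{\eta-Q}\,|y|^{Q-\mu}.
\]
Define $t$ by $1/t=1-1/q+1/r$. By Young's inequality for integral operators, which is Schur's test when $t=1$, it suffices to show that
\begin{equation}\label{eq:schur}
\sup_x\int_Gk(x,y)^t\,d^*y<\infty\quad\text{and}\quad\sup_y\int_Gk(x,y)^t\,d^*x<\infty .
\end{equation}
Since $k$ is invariant under dilations, we may take the suprema over $S$. Both integrals converge uniformly near $0$ and near infinity because $\eta<\mu<Q$, and near the diagonal because $t(Q-\eta)<Q$.
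\end{proof}

Lemmas \ref{lem:kernel} and \ref{lem:schur} give Hardy's inequality for $D$: if $1<p<\infty$, $0<t<Q/p$, $f\in\dom D^t$ and $D^tf\in L^p(G)$, then $f=(D^tf)*I_t$ and
\begin{equation}\label{eq:hardy0}
\|f\|_{p,Q/p-t}=\bigl\|\absdot^{-t}f\bigr\|_p\le C\,\|D^tf\|_p .
\end{equation}

Three integral operators will be used repeatedly:
\[
Ef=f*J,\qquad Kf=(Wf)*I_\alpha,\qquad Mf=E(Wf).
\]
On $L^2(G)$, the operator $E$ is $(A+1)^{-1}$. The formal adjoint of $M$ is $M^*=WE$.

\begin{corollary}\label{cor:map}
Suppose that $q,r\in[1,\infty]$ and $0<\kappa<Q-\alpha$. The following maps are bounded.
\begin{enumerate}
\item[(a)] $E:L^q_\mu\to L^q_{\mu-\theta}$, if $0<\theta\le\alpha$ and $\theta<\mu<Q$.
\item[(b)] $K,M:L^q_\kappa\to L^r_\kappa$, if $0\le1/q-1/r<\alpha/Q$.
\item[(c)] $M:L^q_\kappa\to L^q_{\kappa'}$, if $\kappa\le\kappa'<\kappa+\alpha$.
\item[(d)] $K-M:L^q_\kappa\to L^q_{\kappa'}$, if $\kappa-\alpha\le\kappa'\le\kappa$ and $\kappa'>0$.
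\item[(e)] $M^n:L^q_\kappa\to L^r_{\kappa'}$, if $\kappa<\kappa'<Q$ and $n$ is large.
\item[(f)] $(M^*)^n:L^q_\mu\to L^r_{\mu'}$, if $0<\mu<\mu'<Q$, $\mu'>\alpha$ and $n$ is large.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (a) to (d) follow from \eqref{eq:J} and Lemma~\ref{lem:schur}. By (b), all large powers of $M$ map $L^q_\kappa$ to $L^\infty_\kappa$. By (c), we may then reach $L^\infty_{\kappa''}$ for any $\kappa''\in[\kappa,Q)$, keeping the index below $Q-\alpha$ until the last step. Since $L^\infty_{\kappa'-\epsilon}\cap L^\infty_{\kappa'+\epsilon}\subset L^r_{\kappa'}$, part (e) follows. Part (f) is dual to (e).
\end{proof}

These bounds remain true when the kernels are replaced by their absolute values, which justifies our uses of Fubini's theorem below.

\section{Indicial roots}\label{sec:roots}

The operator $K$ commutes with the dilations $U_rf=f\circ\delta_r$. In this section, we use this fact to invert $1+K$.

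\begin{proposition}\label{prop:mellin}
Suppose that $0<\kappa_1\le\kappa_2<Q-\alpha$. Only finitely many indicial roots satisfy $\kappa_1\le\Re z\le\kappa_2$. If there are none, then $1+K$ is invertible on $L^2_{\kappa_1}$ and on $L^2_{\kappa_2}$, and the two inverses agree on $L^2_{\kappa_1}\cap L^2_{\kappa_2}$.
\end{proposition}

\begin{proof}
Suppose that $0<\Re z<Q-\alpha$. Given $\varphi\in L^2(S)$, let $u$ be its extension that is homogeneous of degree $-z$. Then $Ku$ has the same homogeneity, and we define $K(z)\varphi$ to be its restriction to $S$. Explicitly,
\[
K(z)\varphi(x')=\int_S\int_0^\infty I_\alpha\bigl((\delta_ry')^{-1}x'\bigr)\,W(y')\,r^{Q-\alpha-z}\,\frac{dr}r\,\varphi(y')\,d\varsigma(y').
\]
The two Schur integrals of this kernel on $S\times S$ are dominated by the integrals in \eqref{eq:schur}, with $t=1$, $\eta=\alpha$ and $\mu=\Re z+\alpha$. So $K(z)$ is bounded on $L^2(S)$.

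Define $K_n(z)$ in the same way, after restricting the kernel of $K$ to the dilation invariant set
\[
\Gamma_n=\bigl\{(x,y):|x|/n\le|y|\le n|x|,\ |y^{-1}x|\ge|x|/n\bigr\}.
\]
Then $K_n(z)=\int_{1/n}^nk_n(r)\,r^{-z}\,dr$, where the operators $k_n(r)$ have uniformly bounded kernels on $S\times S$. Hence $K_n(z)$ is a Hilbert--Schmidt operator that depends holomorphically on $z$. By the Riemann--Lebesgue lemma, its norm tends to $0$ as $|\Im z|\to\infty$, uniformly for bounded $\Re z$.

The Schur integrals of $K(z)-K_n(z)$ are dominated by the parts of the integrals \eqref{eq:schur} that come from the complement of $\Gamma_n$. These tend to $0$ as $n\to\infty$, uniformly when $\Re z$ lies in a compact subset of $(0,Q-\alpha)$. Therefore $K(z)$ is compact and holomorphic in $z$, and $\|K(z)\|\to0$ as $|\Im z|\to\infty$, uniformly in closed substrips.

By the analytic Fredholm theorem \cite[Theorem VI.14]{RS}, $1+K(z)$ is invertible except on a discrete set, at whose points it has a nontrivial kernel. This set meets each closed substrip in finitely many points.

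The exceptional points are exactly the indicial roots. Indeed, suppose that $\varphi+K(z)\varphi=0$. The homogeneous extension $u$ of $\varphi$ lies in $L^2_{\Re z-\epsilon}+L^2_{\Re z+\epsilon}$, and $u=(-K)^nu$ for all $n$. By Corollary~\ref{cor:map}(b), $u$ is bounded on an annulus, so $\varphi$ is bounded. The converse is clear.

Finally, consider the Mellin transform
\[
\tilde f(z)=\int_0^\infty r^z\,(U_rf)\big|_S\,\frac{dr}r .
\]
By Plancherel's theorem, $f\mapsto\tilde f(\kappa+i\,\cdot\,)$ is a multiple of a unitary map from $L^2_\kappa$ onto $L^2(\RR;L^2(S))$. By Fubini's theorem, $(Kf)^\sim(z)=K(z)\tilde f(z)$ when $f\in\cB$.

Suppose that there are no roots in the strip $\kappa_1\le\Re z\le\kappa_2$. Then $(1+K(z))^{-1}$ is bounded and holomorphic there, and multiplication by this function inverts $1+K$ on both spaces. By the Paley--Wiener theorem, $L^2_{\kappa_1}\cap L^2_{\kappa_2}$ corresponds to the Hardy space of the strip. This space is preserved by the multiplier, so the inverses agree.
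\end{proof}

From now on, we write
\[
a=\alpha/2\quad\text{and}\quad\kappa_0=(Q-\alpha)/2 .
\]
Thus $0\le\sigma\le\kappa_0$, and if $\sigma>0$, then some root has real part $\sigma$. We call a positive number $\epsilon$ \emph{admissible} if $2\epsilon<\min\{a,\kappa_0\}$ and no root has real part in $(\kappa_0,\kappa_0+\epsilon]$. All sufficiently small positive numbers are admissible.

\section{A Landau--Kolmogorov inequality}\label{sec:LK}

For $0<t<Q/2$, let $T_tg=\absdot^{-t}(g*I_t)$. This operator is bounded on $L^2(G)$, and $T_tD^tf=\absdot^{-t}f$. Let $\omega$ be the bounded function $\absdot^\alpha W$. When $0\le\epsilon<\min\{a,\kappa_0\}$, we define a bounded operator on $L^2(G)$ by
\[
B_\epsilon=1+T_{a+\epsilon}^*\,\omega\,T_{a-\epsilon}.
\]
The sesquilinear form associated to $h$ then satisfies
\begin{equation}\label{eq:hB}
h(f,\phi)=\langle B_\epsilon D^{a-\epsilon}f,D^{a+\epsilon}\phi\rangle
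\end{equation}
for all $f\in\dom D^a$ and $\phi\in\dom D^{a+\epsilon}$.

\begin{lemma}\label{lem:B}
If no indicial root has real part $\kappa_0+\epsilon$, then $B_\epsilon$ is invertible.
\end{lemma}

\begin{proof}
For bounded operators $X$ and $Z$, the operator $1+XZ$ is invertible if and only if $1+ZX$ is. We take $X=T_{a+\epsilon}^*\,\omega$ and $Z=T_{a-\epsilon}$. Since $I_{a+\epsilon}*I_{a-\epsilon}=I_\alpha$,
\[
ZX=\absdot^{-a+\epsilon}\,K\,\absdot^{a-\epsilon}.
\]
Multiplication by $\absdot^{a-\epsilon}$ is unitary from $L^2(G)$ onto $L^2_{\kappa_0+\epsilon}$, so Proposition~\ref{prop:mellin} applies.
\end{proof}

\begin{proof}[Proof of Theorem D]
Choose an admissible $\epsilon$ such that $t\le a-\epsilon$. Take $f\in\dom D^a$, and put $v=B_0D^af$. The range of $D^a$ is dense, so \eqref{eq:hyp} and \eqref{eq:hB} show that $B_0\ge0$. Hence
\[
\|v\|_2^2\le\|B_0\|\,\langle B_0D^af,D^af\rangle=\|B_0\|\,h[f].
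\]
Now compare \eqref{eq:hB} for the parameters $0$, $\epsilon$ and $2\epsilon$, letting $\phi$ run over the functions whose spectrum with respect to $D$ is compact in $\RR^+$. We find that
\[
D^{-\epsilon}v=B_\epsilon D^{a-\epsilon}f\quad\text{and}\quad D^{-2\epsilon}v=B_{2\epsilon}D^{a-2\epsilon}f .
\]
Since $B_\epsilon$ is invertible and $B_{2\epsilon}$ is bounded,
\[
\|D^{a-\epsilon}f\|_2^2\le C\|D^{-\epsilon}v\|_2^2\le C\|v\|_2\,\|D^{-2\epsilon}v\|_2\le C\,h[f]^{1/2}\,\|D^{a-2\epsilon}f\|_2 .
\]
By the spectral theorem and H\"older's inequality,
\[
\|D^{a-2\epsilon}f\|_2\le\|D^{a-\epsilon}f\|_2^{1-\theta}\,\|f\|_2^\theta,
\]
where $\theta=\epsilon/(a-\epsilon)$. Substituting and cancelling, we get
\[
\|D^{a-\epsilon}f\|_2^{a/(a-\epsilon)}\le C\,h[f]^{1/2}\,\|f\|_2^{\epsilon/(a-\epsilon)}.
\]
This is the assertion when $t=a-\epsilon$. For smaller $t$, we interpolate between $\|D^{a-\epsilon}f\|_2$ and $\|f\|_2$.
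\end{proof}

We can now check that $h$ is closable. Suppose that $f_n\to0$ in $L^2(G)$ and $h[f_n-f_m]\to0$. By Theorem~D, $D^{a-\epsilon}f_n\to0$, so $h(f_n,\phi)\to0$ for all $\phi\in\dom D^{a+\epsilon}$, by \eqref{eq:hB}. The same holds for all $\phi\in\dom D^a$, because $h[f_n]$ is bounded and $h[\phi]\le C\|D^a\phi\|_2^2$. Writing $h[f_n]=h(f_n,f_n-f_m)+h(f_n,f_m)$, we conclude that $h[f_n]\to0$.

Let $\cV$ be the domain of the closure, with norm $(h[f]+\|f\|_2^2)^{1/2}$, and let $H$ be the associated operator. Note that $U_rHU_r^{-1}=r^{-\alpha}H$, and that $Hf=Af+Wf$ when $f\in C_c^\infty(G\setminus\{0\})$.

\begin{corollary}\label{cor:V}
Theorem~D holds for all $f\in\cV$, and $H$ is injective. If $\epsilon$ is admissible, then $\cV$ embeds continuously in $L^2_{\kappa_0+\epsilon}$, and
\begin{equation}\label{eq:weak}
h(f,\phi)=\langle f,A\phi\rangle+\langle Wf,\phi\rangle
\end{equation}
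for all $f\in\cV$ and $\phi\in\dom A$. If $\sigma<\kappa_0$, then $H$ is subcritical.
\end{corollary}

\begin{proof}
Theorem~D extends to $\cV$ by continuity. It shows that $h[f]=0$ only when $f=0$, and with \eqref{eq:hardy0} it gives the embedding. By \eqref{eq:hardy0} again, $\dom A\subset L^2_{\kappa_0-\epsilon}$, so both sides of \eqref{eq:weak} are continuous in $f\in\cV$. They agree when $f\in\dom D^a$. If $\sigma<\kappa_0$, then $B_0$ is nonnegative and invertible, so it is bounded below by a positive constant.
\end{proof}

\section{Hardy inequalities and Sobolev norms}\label{sec:hardy}

In this section, we estimate the resolvent of $H$ and then integrate over dilations. For $\lambda>0$, write
\[
E_\lambda=(A+\lambda)^{-1},\qquad F_\lambda=(H+\lambda)^{-1},\qquad F=F_1 .
\]
By homogeneity,
\begin{equation}\label{eq:scale}
U_rEU_r^{-1}=\lambda E_\lambda\quad\text{and}\quad U_rFU_r^{-1}=\lambda F_\lambda,\quad\text{where }\lambda=r^\alpha .
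\end{equation}

Given an admissible $\epsilon$, put $Y=L^2_{\kappa_0+\epsilon}$, so that $Y^*=L^2_{\kappa_0+\alpha-\epsilon}$. Since $\cV\subset Y$, the operator $F$ extends to a bounded map from $Y^*$ to $\cV$. Here $Fg$ is the unique $v\in\cV$ such that
\[
h(v,\phi)+\langle v,\phi\rangle=\langle g,\phi\rangle
\]
for all $\phi\in\cV$. It is enough to take $\phi=E\psi$ with $\psi\in\cB$, because these functions are dense in $\dom A$, and hence in $\cV$. By \eqref{eq:weak}, therefore, if $g\in Y^*$ and $v\in\cV$, then
\begin{equation}\label{eq:char}
v=Fg\quad\text{if and only if}\quad v+Mv=Eg .
\end{equation}
By Corollary~\ref{cor:map}, $M$ is bounded on $Y$ and $E$ maps $Y^*$ to $Y$. Taking adjoints, we obtain two identities for operators from $Y^*$ to $Y$:
\begin{equation}\label{eq:res}
F=E-MF=E-FM^* .
\end{equation}

\begin{proposition}\label{prop:res}
Suppose that $1<q<\infty$, $0<\theta<\alpha$ and $\sigma+\theta<\mu<Q-\sigma$. Then
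\[
\|F_\lambda g\|_{q,\mu-\theta}\le C\,\lambda^{\theta/\alpha-1}\,\|g\|_{q,\mu}
\]
for all $g\in\cB$ and $\lambda>0$.
\end{proposition}

\begin{proof}
By \eqref{eq:scale}, we may take $\lambda=1$. Duality replaces $(q,\mu)$ by $(q',Q-\mu+\theta)$ and preserves the hypotheses. So we may suppose that $\mu\le(Q+\theta)/2<\kappa_0+\alpha$.

Choose an admissible $\epsilon$ such that $\mu<\kappa_0+\alpha-\epsilon$, and choose $\kappa$ as follows. If $\mu-\theta>\kappa_0$, we decrease $\epsilon$ until $\kappa_0+\epsilon<\mu-\theta$, and put $\kappa=\kappa_0+\epsilon$. Otherwise, we take any $\kappa$ strictly between $\max\{\sigma,\mu-\alpha\}$ and $\mu-\theta$. In both cases,
\[
\max\{\sigma,\mu-\alpha\}<\kappa<\min\{\mu-\theta,Q-\alpha\}.
\]

We claim that
\begin{equation}\label{eq:core}
F:Y^*\cap L^2_{\kappa+\alpha}\to L^2_\kappa\quad\text{is bounded.}
\end{equation}
In the first case, $L^2_\kappa=Y$, and we know this already. In the second case, $\sigma<\kappa<\kappa_0$, so no root has real part in $[\kappa,\kappa_0+\epsilon]$. Take $g\in Y^*\cap L^2_{\kappa+\alpha}$, and put $v=Fg$. By \eqref{eq:char},
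\[
(1+K)v=Eg+(K-M)v .
\]
The function $Eg$ lies in $L^2_\kappa\cap Y$, and so in $L^2_{\kappa'}$ for all $\kappa'\in[\kappa,\kappa_0+\epsilon]$. Suppose that $v\in L^2_{\kappa'}$ for such a $\kappa'$, and put $\kappa''=\max\{\kappa,\kappa'-\alpha\}$. By Corollary~\ref{cor:map}(d), the right side lies in $L^2_{\kappa'}\cap L^2_{\kappa''}$. Proposition~\ref{prop:mellin} then shows that $v\in L^2_{\kappa''}$, with control of the norm. Starting from $\kappa'=\kappa_0+\epsilon$, we reach $\kappa$ in finitely many steps. This proves \eqref{eq:core}.

Iterating both identities in \eqref{eq:res}, we see that
\[
F=\sum_{k=0}^{2n-1}(-M)^kE+M^nF(M^*)^n .
\]
We apply Corollary~\ref{cor:map} to each term. The operator $E$ maps $L^q_\mu$ to $L^q_{\mu-\theta}$ and to $L^q_\kappa$, while $M$ maps $L^q_\kappa$ to itself and to $L^q_{\mu-\theta}$. So every term of the sum satisfies the required estimate. If $n$ is large, then $(M^*)^n$ maps $L^q_\mu$ to $Y^*\cap L^2_{\kappa+\alpha}$, and $M^n$ maps $L^2_\kappa$ to $L^q_{\mu-\theta}$. With \eqref{eq:core}, this bounds the last term.
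\end{proof}

\begin{corollary}\label{cor:diff}
Suppose that $1<q<\infty$, $0<\mu<Q-\sigma$, $\sigma<\kappa<Q-\sigma$ and $|\mu-\kappa|<\alpha$. Then $E-F$ is bounded from $L^q_\mu$ to $L^q_\kappa$.
\end{corollary}

\begin{proof}
Since $\alpha<Q-\sigma$, we may choose $\rho$ such that
\[
\max\{\alpha,\mu,\kappa\}<\rho<\min\{Q-\sigma,\mu+\alpha,\kappa+\alpha\}.
\]
By \eqref{eq:res}, $E-F=FWE$ on $\cB$. Now $WE$ maps $L^q_\mu$ to $L^q_\rho$ by Corollary~\ref{cor:map}(a), and $F$ maps $L^q_\rho$ to $L^q_\kappa$ by Proposition~\ref{prop:res}.
\end{proof}

These estimates hold for open sets of indices. The next lemma uses this freedom to integrate over all scales.

\begin{lemma}\label{lem:sum}
Suppose that $1<q<\infty$, and that an operator $P$, defined on $\cB$, is bounded from $L^q_{\mu'}$ to $L^q_{\kappa'}$ for all $(\mu',\kappa')$ in a neighbourhood of $(\mu,\kappa)$. Write $P_r=r^{\kappa-\mu}U_rPU_r^{-1}$. Then
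\[
\Bigl\|\int_0^\infty|P_rg|\,\frac{dr}r\Bigr\|_{q,\kappa}\le C\,\|g\|_{q,\mu}
\]
for all $g\in L^q_\mu$.
\end{lemma}

\begin{proof}
Let $\one_j$ be the indicator function of $\{x:2^j\le|x|<2^{j+1}\}$. Since $\|U_rf\|_{q,\kappa}=r^{-\kappa}\|f\|_{q,\kappa}$, the hypothesis gives
\[
\|\one_jP_r\one_kg\|_{q,\kappa}\le C\,(2^jr)^{\kappa-\kappa'}(2^kr)^{\mu'-\mu}\,\|\one_kg\|_{q,\mu}.
\]
Take $\kappa'=\kappa\pm\eta$ and $\mu'=\mu\pm\eta$, where $\eta$ is small and the two signs are chosen independently. We may then replace the two powers by $[2^jr]^{-\eta}[2^kr]^{-\eta}$, where $[t]=\max\{t,1/t\}$. Hence
\[
\int_0^\infty\|\one_jP_r\one_kg\|_{q,\kappa}\,\frac{dr}r\le C\,2^{-\eta|j-k|/2}\,\|\one_kg\|_{q,\mu}.
\]
We sum over $k$ and take the $\ell^q$ norm in $j$, using Young's inequality.
\end{proof}

Suppose that $0<\beta<\alpha$, and write $s=\beta/\alpha$ and $c_s=\pi^{-1}\sin\pi s$. By the spectral theorem,
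\begin{equation}\label{eq:powers}
H^{-s}g=c_s\int_0^\infty\lambda^{-s}F_\lambda g\,d\lambda
\quad\text{and}\quad
H^sf=c_s\int_0^\infty\lambda^{s-1}(1-\lambda F_\lambda)f\,d\lambda
\end{equation}
for $g\in\dom H^{-s}$ and $f\in\dom H$. Both are improper integrals in $L^2(G)$.

\begin{theorem}\label{thm:hardy}
Suppose that $1<q<\infty$ and $\sigma+\beta<\mu<Q-\sigma$. If $g\in L^q_\mu$, then the first integral in \eqref{eq:powers} converges absolutely almost everywhere, and
\[
\|H^{-s}g\|_{q,\mu-\beta}\le C\,\|g\|_{q,\mu}.
\]
In particular, \eqref{eq:range} implies that $\absdot^{-\beta}H^{-\beta/\alpha}$ is bounded on $L^p(G)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:res}, Lemma~\ref{lem:sum} applies with $P=F$ and $\kappa=\mu-\beta$. By \eqref{eq:scale}, $P_r=\lambda^{1-s}F_\lambda$, where $\lambda=r^\alpha$. For the last statement, take $q=p$ and $\mu=Q/p$.
\end{proof}

Since $2\sigma+\beta<Q$, the range of $\mu$ is never empty. So this integral defines $H^{-s}g$ for all $g\in\cB$, and $\cB$ is the initial domain of the operator in Theorem~A.

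\begin{proof}[Proof of Theorem B]
Take $f\in C_c^\infty(G\setminus\{0\})$, and suppose first that $\max\{\beta,\sigma\}<Q/p<Q-\sigma$. By \eqref{eq:powers} and its analogue for $A$,
\[
H^sf-D^\beta f=c_s\int_0^\infty\lambda^s(\lambda E_\lambda-\lambda F_\lambda)f\,\frac{d\lambda}\lambda .
\]
By Corollary~\ref{cor:diff}, Lemma~\ref{lem:sum} applies with $P=E-F$, $q=p$, $\mu=Q/p-\beta$ and $\kappa=Q/p$. It gives the reversed Hardy inequality
\begin{equation}\label{eq:reverse}
\|H^sf-D^\beta f\|_p\le C\,\bigl\|\absdot^{-\beta}f\bigr\|_p .
\end{equation}
With \eqref{eq:hardy0}, this shows that $\|H^sf\|_p\le C\|D^\beta f\|_p$.

If \eqref{eq:range} holds, we apply Theorem~\ref{thm:hardy} to $g=H^sf$, and find that $\|\absdot^{-\beta}f\|_p\le C\|H^sf\|_p$. The other inequality now follows from \eqref{eq:reverse}.
\end{proof}

\section{Singular solutions}\label{sec:singular}

To complete the proof of Theorem~A, we show that the singularity described by $\sigma$ really occurs. In the critical case, some care is needed to see that it occurs in $\cV$.

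\begin{proposition}\label{prop:sing}
Suppose that $\sigma>0$ and $0<\theta<\min\{\sigma,\alpha\}$. There is a function $g$ such that
\begin{equation}\label{eq:g}
|g(x)|\le C|x|^{\theta-\sigma-\alpha}\ \text{ if }|x|<1,\qquad |g(x)|\le C|x|^{-Q}\ \text{ if }|x|\ge1,
\end{equation}
for which the function $Fg\in\cV$ does not belong to $L^q_\sigma$ for any finite $q$.
\end{proposition}

Note that \eqref{eq:g} implies that $g\in Y^*$ when $\epsilon<\theta$, so $Fg$ is defined.

\begin{proof}
Take a root whose real part is $\sigma$, and a corresponding solution $u$. Let $B$ be the open unit ball. For $0\le t\le\theta/2$, define
\[
u_t=\absdot^tu,\qquad w_t=\one_Bu_t,\qquad v_t=-Mw_t,\qquad g_t=W(v_t-w_t).
\]
All the constants below are independent of $t$. On $B$,
\[
w_t-v_t=(1+K)u_t-K(u_t-w_t)-(K-M)w_t .
\]
The functions $u_t-w_t$ and $w_t$ are bounded in $L^\infty_{\sigma-\theta}$ and $L^\infty_\sigma$ respectively. By Corollary~\ref{cor:map}, the last two terms are bounded in $L^\infty_{\sigma-\theta}$.

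Since $u=-Ku$, the first term equals $K(\absdot^tu)-\absdot^tKu$. This function is homogeneous, and when $|x|=1$, its modulus is at most
\[
C\int_G|y^{-1}x|^{\alpha-Q}\,|y|^{-\alpha-\sigma}\,\bigl||y|^t-1\bigr|\,dy\le Ct .
\]
Here we used the inequalities $\bigl||y|^t-1\bigr|\le Ct\,(|y|^\theta+|y|^{-\theta})$ and $0<\sigma-\theta<\sigma+\theta<Q-\alpha$. Thus
\begin{equation}\label{eq:near}
|w_t(x)-v_t(x)|\le Ct\,|x|^{t-\sigma}+C|x|^{\theta-\sigma}\qquad(|x|<1).
\end{equation}
Further, $w_t$ is bounded in $L^\infty_\kappa$ for all $\kappa\ge\sigma$. By Corollary~\ref{cor:map}(c),
\begin{equation}\label{eq:far}
|v_t(x)|\le C|x|^{a-Q}\qquad(|x|\ge1).
\end{equation}
In particular, $g_0$ satisfies \eqref{eq:g}. Moreover, $v_0=u+O(|x|^{\theta-\sigma})$ on $B$, so $v_0\notin L^q_\sigma$ when $q$ is finite. By construction, $v_0+Mv_0=Eg_0$. In view of \eqref{eq:char}, it remains to show that $v_0\in\cV$.

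If $t>0$, then $w_t\in L^2_{\kappa_0}$, so $Ww_t$ defines a continuous functional on $\dom D^a$, by \eqref{eq:hardy0}. Hence there exists $v\in\dom D^a$ such that
\[
\langle D^av,D^a\phi\rangle+\langle v,\phi\rangle=-\langle Ww_t,\phi\rangle
\]
for all $\phi\in\dom D^a$. Taking $\phi\in E\cB$, we see that $v=v_t$. Taking $\phi=v_t$, and using \eqref{eq:near}, \eqref{eq:far} and the inequality $2\sigma+\alpha\le Q$, we obtain
\[
h[v_t]+\|v_t\|_2^2=\langle g_t,v_t\rangle\le C\int_B\bigl(t|x|^{2t}+|x|^\theta\bigr)\,d^*x+C\le C .
\]
So the functions $v_t$ are bounded in the Hilbert space $\cV$. They converge pointwise to $v_0$ as $t\to0$, by dominated convergence. By weak compactness, $v_0\in\cV$.
\end{proof}

\begin{corollary}\label{cor:crit}
The operator $H$ is critical if and only if $\sigma=\kappa_0$.
\end{corollary}

\begin{proof}
If $H$ is subcritical, then $\cV=\dom D^a\subset L^2_{\kappa_0}$, so $\sigma\ne\kappa_0$ by Proposition~\ref{prop:sing}. The converse is part of Corollary~\ref{cor:V}.
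\end{proof}

\begin{theorem}\label{thm:necessary}
Suppose that $1<p<\infty$ and $0<\beta<\min\{\alpha,Q/p\}$. If $\absdot^{-\beta}H^{-\beta/\alpha}$ is bounded on $L^p(G)$, then \eqref{eq:range} holds.
\end{theorem}

\begin{proof}
There is nothing to prove if $\sigma=0$, so suppose that $\sigma>0$ and that \eqref{eq:range} fails. The operator is bounded on the nonempty range given by Theorem~\ref{thm:hardy}. By interpolation, it is also bounded at one of the endpoints, $Q/p=\sigma+\beta$ or $Q/p=Q-\sigma$. Take $q=p$ in the first case, and dualize and take $q=p'$ in the second. In either case, $1<q<\infty$ and
\begin{equation}\label{eq:false}
\|H^{-s}g\|_{q,\sigma}\le C\,\|g\|_{q,\sigma+\beta}
\end{equation}
for all $g\in\cB$. By Theorem~\ref{thm:hardy} and Fatou's lemma, \eqref{eq:false} extends to all $g\in L^q_{\sigma+\beta}\cap L^q_{\mu'}$, where $\sigma+\beta<\mu'<Q-\sigma$.

Fix $\mu\in(\sigma+\beta,\sigma+\alpha)$, and note that $\mu<Q-\sigma$. For $g\in\cB$, \eqref{eq:powers} gives
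\[
H^sFg=c_s\int_0^1\lambda^{s-1}(F-\lambda F_\lambda F)g\,d\lambda+c_s\int_1^\infty\lambda^{s-1}(F_\lambda-F_\lambda F)g\,d\lambda .
\]
Suppose that $\sigma+\beta\le\mu'<\mu$, and put $\eta=\mu-\mu'$, so that $0<\eta<\alpha-\beta$. We apply Proposition~\ref{prop:res} with $\theta=\eta$ to the single resolvents, and with $\theta=\eta/2$ to each factor of the products. As operators from $L^q_\mu$ to $L^q_{\mu'}$, the first bracket has norm $O(1)$, and the second has norm $O(\lambda^{\eta/\alpha-1})$. Both integrals converge, so
\[
\|H^sFg\|_{q,\mu'}\le C\,\|g\|_{q,\mu}.
\]
Applying \eqref{eq:false} to $H^sFg$, we deduce that
\[
\|Fg\|_{q,\sigma}\le C\,\|g\|_{q,\mu}.
\]
This extends to all $g\in Y^*\cap L^q_\mu$ by Fatou's lemma. If $\mu$ is close enough to $\sigma+\alpha$, then this space contains the function $g$ of Proposition~\ref{prop:sing}, and we have a contradiction.
\end{proof}

\section{Lieb--Thirring inequalities}\label{sec:LT}

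Write $N(T)$ for the number of negative eigenvalues of an operator $T$, counted with multiplicity. We use the following theorem of Frank \cite[Theorem 3.2 and Lemma 3.4]{Fr2}, which builds on work of Rumin \cite{Rumin}. Suppose that $T$ is nonnegative and injective on $L^2(G)$, that $d>1$, and that
\[
\tr\bigl(\one_\Omega\,\one_{(0,\tau]}(T)\,\one_\Omega\bigr)\le C\,\tau^d\,|\Omega|
\]
for all positive $\tau$ and all sets $\Omega$ of finite measure. Then $N(T-V)\le C\int_GV^d\,dx$ for all nonnegative $V\in L^d(G)$.

The kernel of $e^{-tR}$ is a dilate of a Schwartz function. So the square of the Hilbert--Schmidt norm of $e^{-tR}\one_\Omega$ is $Ct^{-Q/\nu}|\Omega|$. Moreover, $\one_{(0,\tau]}(D^\beta)\le e^2e^{-2tR}$ when $t=\tau^{-\nu/\beta}$. Hence Frank's theorem applies, and
\begin{equation}\label{eq:CLR}
N(D^\beta-V)\le C\int_GV(x)^{Q/\beta}\,dx\qquad(0<\beta<Q).
\end{equation}

\begin{proof}[Proof of Theorem C]
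Suppose that $\gamma>0$, and choose $\beta\in(0,\alpha)$ such that $Q/\beta-Q/\alpha<\gamma$. By Theorem~D, with $t=\beta/2$, and the inequality of the arithmetic and geometric means,
\[
c\,\tau^{1-\beta/\alpha}\,\|D^{\beta/2}f\|_2^2\le h[f]+\frac\tau2\,\|f\|_2^2
\]
for all $f\in\cV$ and $\tau>0$. Consequently, in the sense of forms,
\[
H+\tau-V\ge c\,\tau^{1-\beta/\alpha}D^\beta-(V-\tau/2)_+ .
\]
By the variational principle and \eqref{eq:CLR},
\begin{equation}\label{eq:count}
N(H+\tau-V)\le C\,\tau^{Q/\alpha-Q/\beta}\int_G\bigl(V(x)-\tau/2\bigr)_+^{Q/\beta}\,dx .
\end{equation}
The right side is less than $1$ when $\tau$ is large. Applying this to multiples of $V$, we see that $V$ is form bounded with respect to $H$ with relative bound $0$, so that $H-V$ is well defined. Now
\[
\tr\,(H-V)_-^\gamma=\gamma\int_0^\infty\tau^{\gamma-1}\,N(H+\tau-V)\,d\tau .
\]
We insert \eqref{eq:count} and integrate first in $\tau$. This integral converges by our choice of $\beta$, and equals a constant multiple of $V(x)^{\gamma+Q/\alpha}$. This proves \eqref{eq:HLT}.

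Now suppose that $\gamma=0$. If $H$ is subcritical, then \eqref{eq:HLT} follows from \eqref{eq:CLR} with $\beta=\alpha$. Conversely, \eqref{eq:HLT} implies that $\int_GV|f|^2\,dx\le h[f]$ for all $f\in\cV$ and all bounded nonnegative $V$ of small norm in $L^{Q/\alpha}(G)$. By duality, $\cV\subset L^q(G)=L^q_{\kappa_0}$, where $q=2Q/(Q-\alpha)$. By Proposition~\ref{prop:sing}, $\sigma<\kappa_0$, and so $H$ is subcritical.
\end{proof}

\section{Sub-Laplacians}\label{sec:examples}

We conclude by computing $\sigma$ in some cases. Suppose that $G$ is stratified, that is, $\mathfrak g_1$ generates its Lie algebra. Let $R$ be the sub-Laplacian $L=-\sum_jX_j^2$ associated to a basis of $\mathfrak g_1$, and write $\nabla$ for the corresponding horizontal gradient. The Riesz potentials are now positive. If $Q\ge3$, then $\varrho=I_2^{1/(2-Q)}$ is a homogeneous norm, and
\[
L\ge\frac{(Q-2)^2}4\,\frac{|\nabla\varrho|^2}{\varrho^2}.
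\]
This is due to Garofalo and Lanconelli \cite{GL} for the Heisenberg group; see \cite{DA} for the general case.

\begin{proposition}\label{prop:examples}
Suppose that $G$ is stratified and $R=L$.
\begin{enumerate}
\item[(a)] If $W=-c_*\absdot^{-\alpha}$, where $c_*$ is the largest constant for which \eqref{eq:hyp} holds, then $\sigma=(Q-\alpha)/2$.
\item[(b)] If $W\ge0$ and $\alpha\le2$, then $\sigma=0$.
\item[(c)] If $Q\ge3$, $\alpha=2$ and $W=-b\,|\nabla\varrho|^2\varrho^{-2}$, where $0<b\le(Q-2)^2/4$, then
\[
\sigma=\frac{Q-2}2-\Bigl(\frac{(Q-2)^2}4-b\Bigr)^{1/2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
In case (a), if $H$ were subcritical, then \eqref{eq:hardy0} would allow us to increase $c_*$. So Corollary~\ref{cor:crit} applies.

In case (b), the semigroup $e^{-tA}$ preserves positivity, by subordination. By the Trotter product formula, it dominates $e^{-tH}$. Hence $|H^{-s}g|\le|g|*I_\beta$, and the operator of Theorem~A is bounded whenever $\beta<Q/p$. Theorem~\ref{thm:necessary} then shows that $\sigma=0$.

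In case (c), suppose that $0<\kappa<Q-2$. Since $LI_2=0$ away from $0$,
\[
L\varrho^{-\kappa}=\kappa(Q-2-\kappa)\,|\nabla\varrho|^2\varrho^{-\kappa-2}.
\]
Both sides are homogeneous of degree greater than $-Q$, so this identity holds in the sense of distributions on $G$. The function $\varrho^{-\kappa}-(L\varrho^{-\kappa})*I_2$ is annihilated by $L$, so it is smooth. It is also homogeneous of negative degree, so it vanishes. Thus
\[
-K\varrho^{-\kappa}=\frac b{\kappa(Q-2-\kappa)}\,\varrho^{-\kappa}.
\]
The factor on the right equals $1$ when $\kappa$ is the stated value, which is therefore a root. For larger $\kappa$ not exceeding $(Q-2)/2$, the factor is less than $1$. Since $-K$ has a nonnegative kernel, it is then a strict contraction for the norm $\sup\varrho^\kappa|u|$, and so no root has real part $\kappa$.
\end{proof}

By (b) and (c), the equivalence \eqref{eq:equiv-Rn} of \cite{KMVZZ} holds on every stratified group with $Q\ge3$. The potential $|x|^{-2}$ is replaced by $|\nabla\varrho|^2\varrho^{-2}$, and $n$ by $Q$, with no other change in the range of indices.

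\begin{remark}
We have proved that the range \eqref{eq:range} is exact for the Hardy operator. We do not claim that it is exact for the \emph{a priori} inequalities of Theorem~B. Nor have we considered the cases where $\beta\ge\alpha$ or $\beta\ge Q/p$, for which some euclidean results may be found in \cite{KMVZZ,FMS}. Finally, our arguments give no numerical values for the constants.
\end{remark}

\end{document}
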